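# Minimax regression in Dirichlet spaces: the Sobolev inequality, optimal confidence, and a barrier at high smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talwai and Simchi-Levi estimate a function of finite Dirichlet energy with squared error $\delta^{-1}n^{-1/(1+D)}$ at confidence $1-3\delta$, where $D$ is the ratio of volume dimension to walk dimension. They assume volume doubling, a Poincaré inequality, exit time bounds, and sampling from the reference measure on a uniform domain. We replace all these hypotheses by one Sobolev inequality and improve the bound to $n^{-1/(1+D)}+(\log(1/\delta)/n)^{1/D}$. Both terms are optimal, and the Sobolev inequality is necessary. We also find the minimax rate for every smoothness $s>0$ in the associated spectral scale. When the design is unknown it is $n^{-s/(s+D)}+n^{-2/D}$, and one estimator attains it for all $s$.

## 1. Setting and results

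Consider a transient regular symmetric Dirichlet form $\mathcal E$ on $L^2(\mathcal M,\mu)$, not necessarily local. Its extended Dirichlet space $\mathcal H$ is a separable Hilbert space with inner product $\mathcal E$. We use quasi-continuous versions and write $\mathcal E(u)=\mathcal E(u,u)$. We assume that the associated Hunt process has a symmetric transition density $p_t$. We also assume that the Green function $G(x,y)=\int_0^\infty p_t(x,y)\,dt$ is, for each $x$, finite for $\mu$-a.e. $y$.

Let $\nu$ be a probability measure charging no set of zero capacity. Unmarked norms and inner products of functions are those of $L^2(\nu)$. We observe $2n$ i.i.d. pairs
$$Y_i=f(X_i)+\varepsilon_i,\qquad X_i\sim\nu,\qquad \mathbb E[\varepsilon_i\mid X_i]=0,\qquad \mathbb E[\varepsilon_i^2\mid X_i]\le\sigma^2,$$
where $\sigma>0$. Throughout, $e^{-n}\le\delta\le1/8$ and $L=\log(1/\delta)$.

Our hypothesis is that, for some $D>1$ and $p=D/(D-1)$,
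$$\|u\|_{L^{2p}(\nu)}^2\le C_S\,\mathcal E(u)\qquad(u\in\mathcal H).\tag{S}$$

Let $J:\mathcal H\to L^2(\nu)$ be the restriction map and let $T=JJ^*$. Then $Th(x)=\int G(x,y)h(y)\,\nu(dy)$. By regularity $J$ has dense range, so $T$ is injective. Define
$$H^s_\nu=T^{s/2}L^2(\nu),\qquad \|f\|_{H^s_\nu}=\|T^{-s/2}f\|.$$
By polar decomposition, $H^1_\nu=J\mathcal H$ and $\|f\|_{H^1_\nu}^2=\min\{\mathcal E(u):Ju=f\}$. Thus $s=1$ is regression in the Dirichlet space.

### Previous results

The best result I know for general Dirichlet spaces is Theorem 1 of Talwai and Simchi-Levi [TS]. It concerns a strongly local form satisfying volume doubling and reverse doubling, small-scale volume growth $r^\alpha$, a Poincaré inequality, and two-sided exit time bounds with walk dimension $\beta<\alpha$. The design is normalized $\mu$ on a compact set whose interior is a uniform domain. With $D=\alpha/\beta$ and $s=1$, their ridge estimator has squared error $O(\delta^{-1}n^{-1/(1+D)})$ with probability $1-3\delta$.

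Under additional curvature, boundedness and sub-Gaussian assumptions, they obtain $\log(1/\delta)\,n^{-1/\alpha}$ for $\beta=2$, a slower rate in $n$. They prove no lower bound. They ask whether optimal rates extend to smoothness $1<s<\alpha/\beta$.

More is known in other settings:

- In Euclidean space and on manifolds, Green, Balakrishnan and Tibshirani [GBT] obtain optimal in-sample Sobolev rates.
- Zhang, Li and Lin [ZLL], extending [FS], obtain optimal out-of-sample rates for unbounded targets, multiplied by $\log^2(6/\delta)$, for $n\ge n_0(\delta)$. They require Bernstein noise and a known bounded kernel that generates the smoothness scale.
- Li and Neykov [LN] allow finite-variance noise. They require exponential moments on the function class and access to a norm equivalent to that of $L^2(\nu)$.
- Rates limited by an unknown design occur in additive regression [FGL] and variance estimation [AL].

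### New results

Section 7 checks that the hypotheses of [TS] imply those of all the following results, with $D=\alpha/\beta$.

**Theorem 1 (upper bound).** There is an estimator $\hat f$, depending only on the form and on $D,\sigma,\delta$, with the following property. If (S) holds, $s>0$ and $\|f\|_{H^s_\nu}\le R$, then with probability at least $1-\delta$,
$$\|\hat f-f\|^2\le C(R^2+\sigma^2)\Big[n^{-s/(s+D)}+(L/n)^{\min(s,2,D)/D}\Big].\tag{1}$$
Here $C=C(s,D,C_S)$. In the single case $D=2<s$, the last term is multiplied by $\log(en/L)$.

For $s=1$, the rate $n^{-1/(1+D)}$ therefore holds with a fixed constant down to $\delta=\exp(-n^{1/(1+D)})$.

For lower bounds, the exponent $D$ must be exact. Call a design $\nu_0$ *regular* if it satisfies (S) and, for some $c_0>0$, the following two conditions.

- **(R1)** $G\ge c_0$ holds $\nu_0\otimes\nu_0$-a.e.
- **(R2)** For every integer $M\ge1$ there are disjoint sets $A_1,\dots,A_M$ with $c_0/M\le\nu_0(A_j)\le1/M$ such that $\langle b,Tb\rangle\ge c_0M^{-1/D}\|b\|^2$ for all $b\in\operatorname{span}\{\mathbf 1_{A_j}\}$. Here $T$ and the norm are those of $\nu_0$.

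Take standard Gaussian noise. Let $\mathcal R_s(n,\delta)$ be the minimax quantile, in the sense of [MVS]. It is the infimum of those $r$ for which some estimator satisfies $\mathbb P(\|\hat f-f\|^2>r)\le\delta$ whenever $\frac12\le d\nu/d\nu_0\le2$ and $\|f\|_{H^s_\nu}\le1$.

**Theorem 2 (lower bound).** If $\nu_0$ is regular, then, with $c>0$ independent of $n$ and $\delta$,
$$\mathcal R_s(n,\delta)\ge c\Big[n^{-s/(s+D)}+n^{-2/D}+L/n+\mathbf 1_{\{s\le2\}}(L/n)^{s/D}\Big].$$
Except for $n^{-2/D}$, each term is a lower bound even when $\nu=\nu_0$ is known. Together with Theorem 1, this gives
$$\mathcal R_s(n,\delta)\asymp n^{-s/(s+D)}+(L/n)^{\min(s/D,1)}\quad\text{uniformly in }\delta,\text{ if }s\le2\text{ or }D<2,$$
$$\mathcal R_s(n,\delta)\asymp n^{-s/(s+D)}+n^{-2/D}\quad\text{for fixed }\delta\text{ and all }s>0,\ D>1.$$

The term $n^{-2/D}$ dominates exactly when $s(D-2)>2D$. This answers the question of [TS] for the scale generated by their covariance operator and for estimators that, like theirs, do not know $\nu$. The classical rate holds throughout $1<s<D$ if and only if $D\le4$.

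**Theorem 3 (necessity).** Suppose only that $J$ is bounded, and take standard Gaussian noise. Then (S) holds for some $C_S$ if and only if there is a constant $C$ with the following property. For all $n,\delta$, some estimator, possibly depending on $\nu$, has squared error at most $C[n^{-1/(1+D)}+(L/n)^{1/D}]$ with probability at least $1-\delta$, for every $f$ with $\|f\|_{H^1_\nu}\le1$.

The original estimator also needs only (S).

**Proposition 4.** Assume (S) and $f=Ju$. The ridge estimator of [TS], with their tuning, satisfies $\mathbb E\|\hat f-f\|^2\le C(\sigma^2+\mathcal E(u))\,n^{-1/(1+D)}$.

Condition (S) covers many cases outside [TS]:

- Take the form of $(-\Delta)^{\beta/2}$ on $\mathbb R^d$, with $0<\beta\le2$ and $\beta<d$. By Adams' trace inequality [AH, §7.2], every $\nu$ with $\nu(B(x,r))\le Cr^a$ and $d-\beta<a\le d$ satisfies (S) with $D=a/(a-d+\beta)$. This includes jump forms, singular designs and unbounded supports.
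- Hyperbolic space of dimension $d\ge3$ is not doubling. Every bounded density on it satisfies (S) with $D=d/2$.

**Scope.** For $s>2$ and $D\ge2$, I prove optimality in $n$ but not in $\delta$. The scale $H^s_\nu$ depends on $\nu$, so Theorem 2 does not conflict with the classical rates for fixed Euclidean Sobolev balls. I make no claim of computational efficiency for the estimator in Theorem 1.

## 2. Truncated Green functions

We use these standard facts from [FOT, Theorem 1.5.4 and Chapter 4]. Write $Ga=\int G(\cdot,y)a(y)\,\mu(dy)$.

- If $a\ge0$ and $\int a\,Ga\,d\mu<\infty$, then $Ga\in\mathcal H$ and $\mathcal E(Ga,u)=\int au\,d\mu$ for all $u\in\mathcal H$.
- The minimum of two excessive functions is excessive, and excessive functions in $\mathcal H$ are quasi-continuous.

Following [TS], for $\gamma>0$ put $g_x=G(x,\cdot)\wedge\gamma$.

**Lemma 5.** For all $x,y$ we have $g_x\in\mathcal H$ and $k(x,y):=\mathcal E(g_x,g_y)\le G(x,y)\wedge\gamma$.

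*Proof.* The function $g_x$ is bounded and excessive, so $a_r=(g_x-p_rg_x)/r\ge0$. Telescoping gives
$$Ga_r=\frac1r\int_0^rp_tg_x\,dt-\lim_{t\to\infty}p_tg_x\le g_x.$$
The limit vanishes a.e., because $p_tg_x\le\int_t^\infty p_v(x,\cdot)\,dv$. Hence $Ga_r\to g_x$ a.e. as $r\downarrow0$. For every $y$,
$$\int a_rg_y\,d\mu\le Ga_r(y)\le g_x(y).\tag{2}$$
Taking $y=x$ gives $\mathcal E(Ga_r)=\int a_r\,Ga_r\,d\mu\le\gamma$. A bounded sequence in $\mathcal H$ that converges a.e. has its limit in $\mathcal H$ and converges weakly, by the Banach–Saks theorem. The left side of (2) equals $\mathcal E(Ga_r,g_y)$, so it tends to $k(x,y)$. ∎

Define
$$Pu(x)=\mathcal E(u,g_x),\qquad K=PP^*,\qquad \kappa=\gamma^{1-p},$$
where $P$ is viewed as a map $\mathcal H\to L^2(\nu)$. The value $Pu(x)$ is the capacitary mean of [TS]. The operator $K$ has kernel $k$. By Cauchy–Schwarz, $|k|\le\gamma$ and $|Pu(x)|^2\le\gamma\mathcal E(u)$.

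The next lemma replaces the covering and cutoff arguments of [TS] by a positivity argument.

**Lemma 6.** Under (S), for all $x$ and all $t,\gamma>0$,
$$\nu\{G(x,\cdot)\ge t\}\le(C_S/t)^p,\qquad \int(G(x,y)-\gamma)_+\,\nu(dy)\le C\kappa,\tag{3}$$
$$\|J-P\|^2\le C\kappa,\qquad \|T-K\|\le C\kappa,\tag{4}$$
$$\|(T-K)h\|_\infty\le C\kappa\|h\|_\infty+C\sqrt{\gamma\kappa}\,\|h\|.\tag{5}$$

*Proof.* The first bound follows from the classical truncation argument: apply (S) to $G(x,\cdot)\wedge t$, whose energy is at most $t$. Integrating over $t>\gamma$ gives the second.

The operator $T_\gamma=PJ^*$ has the symmetric kernel $G\wedge\gamma$. Both $B_1=T-T_\gamma$ and $B_2=T_\gamma-K$ have nonnegative symmetric kernels, the latter by Lemma 5. Schur's test and (3) give $\|B_1\|\le C\kappa$. Moreover,
$$B_1-B_2=(J-P)(J-P)^*\succeq0.$$
Consequently
$$|\langle h,B_2h\rangle|\le\langle|h|,B_2|h|\rangle\le\langle|h|,B_1|h|\rangle\le C\kappa\|h\|^2.$$
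Thus $\|B_1\pm B_2\|\le C\kappa$, which is (4). For (5), write $T-K=B_1+P(J-P)^*$ and use (3), (4) and the pointwise bound on $P$. ∎

Normal contractions operate on $\mathcal H$ and commute with $J$. Hence $\mathcal E_\nu(h)=\|h\|_{H^1_\nu}^2$ is a Dirichlet form on $L^2(\nu)$, with sub-Markov semigroup $e^{-tT^{-1}}$. By theorems of Varopoulos and of Carlen, Kusuoka and Stroock [Da, §2.4], (S) is equivalent to each of
$$\|e^{-tT^{-1}}\|_{2\to\infty}^2\le Ct^{-D}\quad(t>0),\qquad\quad \|h\|^{2+2/D}\le C\mathcal E_\nu(h)\|h\|_{L^1(\nu)}^{2/D}\quad(h\ge0).\tag{6}$$

Let $E_\lambda$ be the spectral subspace of $T$ for $[\lambda,\infty)$. Writing $h=e^{-\lambda T^{-1}}e^{\lambda T^{-1}}h$ gives the first of the bounds
$$\|h\|_\infty^2\le C\lambda^{-D}\|h\|^2\quad(h\in E_\lambda),\qquad \dim E_\lambda\le C\lambda^{-D}.\tag{7}$$
It implies $\sum_j\phi_j^2\le C\lambda^{-D}$ a.e. for every finite orthonormal system in $E_\lambda$. Integrating gives the second.

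If $\nu$ is known, (7) shows that the orthogonal series estimator on $E_\lambda$ has risk at most $R^2\lambda^s+C\,\mathbb EY^2\,\lambda^{-D}/n$. So the barrier $n^{-2/D}$ in Theorem 2 is caused by not knowing $\nu$.

## 3. The estimator

Let $C_0\ge257$ be a sufficiently large universal constant. Set
$$m=n/L,\qquad \gamma=m^{1-1/D},\qquad \ell=L+\log n,\qquad \lambda_0=C_0\gamma\ell/n.$$
Then $\kappa=\gamma/m=m^{-1/D}$.

If $n<C_0\ell$, put $\hat f=0$. In that case either $L\ge n/(2C_0)$ or $n$ is bounded, so (1) holds trivially. From now on assume $n\ge C_0\ell$.

**Stage 1: principal components.** Let $\|\cdot\|_n$ denote the empirical $L^2$ norm on $X_1,\dots,X_n$, and also the corresponding normalized norm on $\mathbb R^n$. Define $S:\mathcal H\to\mathbb R^n$ by $Su=(Pu(X_i))_{i\le n}$. Then
$$S^*c=\frac1n\sum_ic_ig_{X_i},\qquad SS^*=\big(k(X_i,X_j)/n\big)_{i,j}.$$
Let $e_1,e_2,\dots$ be orthonormal eigenvectors of $S^*S$, ordered by decreasing eigenvalue. Let $U_\lambda$ be the span of those with eigenvalue at least $\lambda$.

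Let $\mathcal V$ be the countable set of rational linear combinations of the functions $Pe_j$ with $e_j\in U_{\lambda_0}$. For $v\in\mathcal V$, let $j(v)$ be the index of its last nonzero coefficient, with $j(0)=0$.

**Stage 2: a penalized median-of-means fit.** This stage follows ideas of Lugosi and Mendelson [LM] and of Lecué and Lerasle [LL].

Let $N$ be the least odd integer with $N\ge256\ell$. From the last $n$ observations form $N$ disjoint blocks $B$, each of size $\lfloor n/N\rfloor$. Write $\|\cdot\|_B$ and $\langle\cdot,\cdot\rangle_B$ for the empirical norm and inner product on a block. Put
$$\Delta(v,v')=\operatorname{median}_B\big(\|Y-v\|_B^2-\|Y-v'\|_B^2\big)+2^{15}\sigma^2\,\frac{j(v)-j(v')}n.$$
Let $\hat f\in\mathcal V$ minimize $\sup_{v'\in\mathcal V}\Delta(v,v')$ to within $\sigma^2/n$.

## 4. Proof of Theorem 1

We use four known inequalities. In the first three, $t\ge1$ and the conclusion holds with probability at least $1-e^{-t}$. The $\xi_i$ are i.i.d. in a separable Hilbert space.

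- **(C1)** (Chernoff.) For a fixed bounded $\psi$, $\|\psi\|_n^2\le2\|\psi\|^2+t\|\psi\|_\infty^2/n$.
- **(C2)** (Vector Bernstein [Pi].) If $|\xi_1|\le b$, then $|\frac1n\sum_{i\le n}\xi_i-\mathbb E\xi_1|\le C\big(\sqrt{t\,\mathbb E|\xi_1|^2/n}+tb/n\big)$.
- **(C3)** (Operator Bernstein [Mi].) Suppose $|\xi_1|^2\le b$ with $b\ge1$, and $\Sigma=\mathbb E\,\xi_1\otimes\xi_1\preceq I$. If $r\ge Cb(t+\log r)$, then $\|\frac1r\sum_{i\le r}\xi_i\otimes\xi_i-\Sigma\|\le\frac14$.
- **(C4)** (Decoupling [dM].) For Banach-valued $F_{ij}$, an independent copy $(X_i')$ of $(X_i)$, and $z>0$,
$$\mathbb P\Big(\Big\|\sum_{i\ne j}F_{ij}(X_i,X_j)\Big\|>z\Big)\le C\,\mathbb P\Big(C\Big\|\sum_{i\ne j}F_{ij}(X_i',X_j)\Big\|>z\Big).$$

The constants in (C2)–(C4) are universal.

### 4.1 The principal subspaces

Apply (C3) to $\xi_i=(P^*P+\lambda_0)^{-1/2}g_{X_i}$, with $b=\gamma/\lambda_0=n/(C_0\ell)$ and $t=2\ell$. On an event $\Omega_0$ of probability at least $1-\delta/8$,
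$$\big|\|Pu\|_n^2-\|Pu\|^2\big|\le\tfrac14\big(\|Pu\|^2+\lambda_0\mathcal E(u)\big)\qquad(u\in\mathcal H).\tag{8}$$
On $\Omega_0$, for $\lambda\ge\lambda_0$, it follows that
$$\|Pu\|^2\ge\tfrac\lambda2\mathcal E(u)\quad(u\in U_\lambda),\qquad \|Pu\|^2\le2\lambda\mathcal E(u)\quad(u\perp U_\lambda).\tag{9}$$
In particular,
$$\sup_x|v(x)|^2\le\frac{2n}{C_0\ell}\|v\|^2\qquad(v\in PU_{\lambda_0}).\tag{10}$$

For the analysis, fix $\lambda=n^{-1/(s+D)}+\lambda_0+C_1\kappa$ with $C_1$ large. By (4) and (9), $\|Ju\|^2\ge\frac\lambda4\mathcal E(u)$ on $U_\lambda$. The operators $J^*J$ and $T$ have the same nonzero eigenvalues, so the min–max principle and (7) give
$$\dim U_\lambda\le\dim E_{\lambda/4}\le C\lambda^{-D}.\tag{11}$$
Since $\kappa/L\le n^{-1/D}$, we have $\lambda_0\le C_0(\kappa+n^{-1/D}\log n)$. Therefore
$$\lambda\le C\big(n^{-1/(s+D)}+\kappa\big)\le C.\tag{12}$$

### 4.2 Approximation

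Let $\eta^2=m^{-\min(2/D,1)}$ if $D\ne2$, and $\eta^2=m^{-1}\log m$ if $D=2$. Then $\kappa\le\eta$. By (3),
$$\|Jg_x\|^2\le\int_0^\gamma2t\min\{1,(C_S/t)^p\}\,dt\le Cm\eta^2.\tag{13}$$
For a function $h$, write $\mathbf h=(h(X_i))_{i\le n}$ and $\hat Kh=PS^*\mathbf h=\frac1n\sum_ik(\cdot,X_i)h(X_i)$.

**Lemma 7.** Fix $h\in E_\lambda$ and $\theta\in(0,1)$. With probability at least $1-\theta\delta$,
$$\|h\|_n\le C\|h\|,\qquad \|\hat Kh-Th\|+\|\hat Kh-Th\|_n\le C\eta\|h\|,$$
where $C$ may also depend on $\theta$.

*Proof.* We use (C1) and (C2) with $t=L+\log(C'/\theta)$, where $C'$ is a large universal constant. Thus $t/n\le C/m$.

Since $\lambda\ge\kappa$, (7) gives $\|h\|_\infty\le C\sqrt m\|h\|$. The first claim follows from (C1).

By (4) and (5), $\psi=(T-K)h$ satisfies $\|\psi\|\le C\kappa\|h\|$ and $\|\psi\|_\infty\le C\kappa\sqrt m\|h\|$. So (C1) gives $\|\psi\|_n\le C\kappa\|h\|$.

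It remains to bound $\hat Kh-Kh=Pw$, where $w=\frac1n\sum_ih(X_i)g_{X_i}-P^*h$ is a centered average. Give $\mathcal H$ the Hilbert norm $|u|_*^2=\|Pu\|^2+\kappa\mathcal E(u)$. By (4) and (13),
$$|g_x|_*^2\le2\|Jg_x\|^2+C\kappa\gamma\le Cm\eta^2.$$
Hence (C2) gives
$$\big(\|Pw\|^2+\|Pw\|_\infty^2/m\big)^{1/2}\le|w|_*\le C\eta\big(\|h\|+\|h\|_\infty/\sqrt m\big)\le C\eta\|h\|.\tag{14}$$
This proves the bound in $L^2(\nu)$. By (14) and (C1), the same bound holds for the empirical norm of $Pw$ on an independent copy $(X_i')$.

To pass to the original sample, put $\zeta(x,y)=[k(x,y)h(y)-Kh(x)]/n$, so that $Pw(x)=\sum_j\zeta(x,X_j)$. Let $F_{ij}(x,y)\in(\mathbb R^n,\|\cdot\|_n)$ have $i$th coordinate $\zeta(x,y)$ and all other coordinates zero. The two sums in (C4) have $i$th coordinates
$$Pw(X_i)-\zeta(X_i,X_i)\qquad\text{and}\qquad Pw(X_i')-\zeta(X_i',X_i).$$
Since $|\zeta(x,X_i)|\le\kappa(|h(X_i)|+\|h\|)$, both correction vectors have norm at most $\kappa(\|h\|_n+\|h\|)\le C\eta\|h\|$. So (C4) yields $\|Pw\|_n\le C\eta\|h\|$ outside an event of probability $Ce^{-t}$. ∎

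**Lemma 8.** With probability at least $1-\delta/4$, the event $\Omega_0$ holds and
$$\operatorname{dist}(f,PU_\lambda)\le CR\big(\lambda^{s/2}+\eta\,\mathbf 1_{\{s>2\}}\big).$$

*Proof.* Let $h_0$ be the projection of $f$ onto $E_\lambda$, so that $\|f-h_0\|\le R\lambda^{s/2}$. Put $q=\lceil s/2\rceil$ and $h_i=T^{-i}h_0\in E_\lambda$. Spectral calculus gives
$$\|h_i\|\le CR\quad(i<q),\qquad \|h_q\|\le R\lambda^{s/2-q}.\tag{15}$$
Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $U_\lambda^\perp$. By (9), $\|P\Pi\|^2\le2\lambda$.

*Case $s\le2$.* Take $v=P(I-\Pi)P^*h_1\in PU_\lambda$. Then $h_0-v=(T-K)h_1+P\Pi P^*h_1$. Its norm is at most $(C\kappa+2\lambda)\|h_1\|\le CR\lambda^{s/2}$.

*Case $s>2$.* Apply Lemma 7 to $h_1,\dots,h_q$ with $\theta=1/(8q)$. Let $Q$ be the spectral projection of $SS^*$ for $[0,\lambda)$, so that $\Pi S^*=S^*Q$. The vector $\mathbf h_i-SS^*\mathbf h_{i+1}$ lists the sample values of $Th_{i+1}-\hat Kh_{i+1}$. Therefore
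$$\|Q\mathbf h_i\|_n\le\lambda\|Q\mathbf h_{i+1}\|_n+C\eta\|h_{i+1}\|.$$
Iterating, and using (12) and (15), we get
$$\lambda\|Q\mathbf h_1\|_n\le C\lambda^q\|h_q\|+C\eta\sum_{i=2}^q\lambda^{i-1}\|h_i\|\le CR(\lambda^{s/2}+\eta).$$
Take $v=P(I-\Pi)S^*\mathbf h_1\in PU_\lambda$. Then
$$\|h_0-v\|\le\|Th_1-\hat Kh_1\|+\|P\Pi S^*Q\mathbf h_1\|\le CR\eta+\sqrt2\,\lambda\|Q\mathbf h_1\|_n,$$
which completes the proof. ∎

### 4.3 The second stage

Condition on a first sample for which Lemma 8 holds. Choose $v_*\in\mathcal V$ with $j(v_*)\le\dim U_\lambda$ and $\|f-v_*\|^2\le\operatorname{dist}(f,PU_\lambda)^2+\sigma^2/n$. For $j\le\dim U_{\lambda_0}$ put
$$V_j=\operatorname{span}(Pe_1,\dots,Pe_j),\qquad r_j=64\sigma\sqrt{(N+j)/n}.$$
Note that $e^{-N/128}\le\delta/(8n)$. We claim that each of the following statements fails with probability at most $\delta/8$.

**(i)** *For every $z\in PU_{\lambda_0}$, at least $7N/8$ blocks satisfy $\|z\|_B^2\ge\frac12\|z\|^2$.*

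A union of $\lceil N/8\rceil$ blocks contains at least $n/16$ points. On such a union, apply (C3) to the vector of values of an orthonormal basis of $PU_{\lambda_0}$, with $t=N+2\ell\le259\ell$. The bound (10) permits this when $C_0$ is large. There are at most $2^N$ such unions. So, outside probability $\delta/8$, the empirical mean of $z^2$ is at least $\frac34\|z\|^2$ on all of them, for all $z$. This implies (i).

**(ii)** *For every $j$ and $z\in V_j$, at least $7N/8$ blocks satisfy $|\langle\varepsilon,z\rangle_B|\le r_j\|z\|$.*

Let $\Phi$ be the vector of an orthonormal basis of $V_j$. The vectors $W_B=|B|^{-1}\sum_{i\in B}\varepsilon_i\Phi(X_i)$ are independent and centered, with covariance at most $(2N\sigma^2/n)I$. The number of violating blocks is at most
$$Z=\sup_{|a|\le1}\sum_B\min\{1,|a\cdot W_B|/r_j\}.$$
Centering, symmetrization and the contraction principle give
$$\mathbb EZ\le\frac\sigma{r_j}\sqrt{\frac{2N}n}\,\big(N+2\sqrt{Nj}\big)\le\frac N{16}.$$
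The bounded differences inequality gives $\mathbb P(Z>N/8)\le e^{-N/128}$. Now take a union bound over $j\le n$.

**(iii)** *At least $7N/8$ blocks satisfy $\|f-v_*\|_B^2\le16\|f-v_*\|^2$.*

Each block fails with probability at most $1/16$ by Markov's inequality. Hoeffding's inequality gives the claim.

Assume (i)–(iii). For $v\in\mathcal V$, put $z=v-v_*$ and $j=\max\{j(v),j(v_*)\}$. On at least $5N/8$ blocks,
$$\begin{aligned}\|Y-v\|_B^2-\|Y-v_*\|_B^2&=\|z\|_B^2-2\langle f-v_*,z\rangle_B-2\langle\varepsilon,z\rangle_B\\&\ge\tfrac12\|z\|_B^2-2\|f-v_*\|_B^2-2r_j\|z\|\\&\ge\tfrac18\|z\|^2-32\|f-v_*\|^2-8r_j^2.\end{aligned}$$
Hence $\Delta(v,v_*)\ge\frac18\|v-v_*\|^2-\Gamma$ for all $v\in\mathcal V$, where
$$\Gamma=32\|f-v_*\|^2+2^{15}\sigma^2\big(N+2j(v_*)\big)/n.$$

Since $\Delta$ is antisymmetric, $\sup_v\Delta(v_*,v)\le\Gamma$. The definition of $\hat f$ then gives $\Delta(\hat f,v_*)\le\Gamma+\sigma^2/n$. Thus $\|\hat f-v_*\|^2\le16\Gamma+8\sigma^2/n$. By (11) and Lemma 8, with probability at least $1-\delta$,
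$$\|\hat f-f\|^2\le CR^2\big(\lambda^s+\eta^2\mathbf 1_{\{s>2\}}\big)+C\sigma^2\,\frac{\lambda^{-D}+L+\log n}n.$$
Now use $\lambda\ge n^{-1/(s+D)}$, (12) and $\kappa=(L/n)^{1/D}$ to obtain (1). ∎

## 5. Proof of Proposition 4

Here $\gamma\asymp n^{(D-1)/(D+1)}$ and $\lambda\asymp n^{-1/(D+1)}$, so $\kappa\asymp\lambda\asymp\gamma/(n\lambda)$. The estimator of [TS], computed from $n$ observations, is $J\hat u$ with $\hat u=(S^*S+\lambda)^{-1}S^*Y$. The error $z=\hat u-u$ solves
$$(S^*S+\lambda)z=S^*(\mathbf f-Su)+S^*\varepsilon-\lambda u.$$
Pairing with $z$ and using Cauchy–Schwarz gives
$$\|Sz\|_n^2+\lambda\mathcal E(z)\le3\Xi,\qquad \Xi=\|f-Pu\|_n^2+\lambda^{-1}\mathcal E(S^*\varepsilon)+\lambda\mathcal E(u).$$
Given the design, $\mathcal E(S^*\varepsilon)$ has mean at most $\sigma^2\gamma/n$. With (4), this gives $\mathbb E\,\Xi\le C\lambda(\sigma^2+\mathcal E(u))$.

By (S), we always have $\|Jz\|^2\le C\Xi/\lambda$, which settles bounded $n$. For large $n$, (C3) shows that (8) holds with $\lambda$ in place of $\lambda_0$, outside a design event $F$ of probability at most $n^{-D}$. Off $F$, (4) and (8) give $\|Jz\|^2\le C\Xi$.

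On $F$ we use the crude bound $C\Xi/\lambda$. Hölder's inequality gives
$$\mathbb E\big[\|f-Pu\|_n^2\mathbf 1_F\big]\le\|f-Pu\|_{L^{2p}(\nu)}^2\,\mathbb P(F)^{1/D}\le C\gamma\,\mathcal E(u)/n.$$
Thus $\mathbb E[\Xi\mathbf 1_F]/\lambda\le C(\lambda+n^{-D})(\sigma^2+\mathcal E(u))$, as required. ∎

## 6. Lower bounds and necessity

We use two standard testing arguments; see [Ts, Chapter 2].

**Fano's method.** For $M\ge32$ there is a set of at least $e^{M/8}$ vectors $\omega\in\{\pm1\}^M$ at mutual Hamming distance at least $M/4$. Suppose the corresponding sample laws have Kullback–Leibler (KL) divergence at most $M/32$ from a common law, and the targets are $2r$-separated. Then every estimator has error at least $r$ with probability greater than $1/2$, for some $\omega$.

**Missed support.** Suppose $\nu\{u\ne0\}\le L/(8n)$. The design misses this set with probability at least $e^{-L/2}>2\delta$. On that event, the data under $f=0$ and under $f=u$ coincide. So under one of these two targets, any estimator has error at least $\|u\|/2$ with probability greater than $\delta$.

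### Proof of Theorem 2

It suffices to prove each term separately. Norms and $T$ refer to $\nu_0$. Let $(\tau_j,\phi_j)$ be the eigenpairs of $T$, in decreasing order. By (R2) and the min–max principle, $\tau_M\ge c_0M^{-1/D}$. In each part, $\theta\in(0,1)$ is a small constant independent of $n$ and $\delta$.

**The term $n^{-s/(s+D)}$.** Take $M=32\lceil n^{D/(s+D)}\rceil$ and
$$f_\omega=\theta M^{-1/2-s/(2D)}\sum_{j\le M}\omega_j\phi_j.$$
These functions lie in the unit ball of $H^s_{\nu_0}$. Their squared separation is at least $\theta^2M^{-s/D}$. The KL divergence from $f=0$ is $n\theta^2M^{-s/D}\le\theta^2M$. Fano's method applies.

**The term $L/n$.** Compare $0$ with $\theta\sqrt{L/n}\,\phi_1$. The KL divergence is $\theta^2L\le L/4$. By the Bretagnolle–Huber inequality, every test has an error probability of at least $\frac14\delta^{1/4}>\delta$.

**The term $n^{-2/D}$.** We perturb the design so that the perturbed target is an exact eigenfunction, and hence smooth of every order.

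Since $G\ge0$, we may take $\phi=\phi_1\ge0$. It is bounded by (7). It is bounded below by a positive constant, by (R1) and $\phi=T\phi/\tau_1$. By (3), $T$ is bounded on $L^\infty$.

Take the sets of (R2) with $M=32n$, and put
$$b_\omega=\sum_j\omega_j\mathbf 1_{A_j},\qquad f_\omega=T(\phi+\theta b_\omega),\qquad w_\omega=\frac{\tau_1(\phi+\theta b_\omega)}{f_\omega}.$$
Then $f_\omega=\tau_1\phi+O(\theta)$ and $w_\omega=1+O(\theta)$ in $L^\infty$, uniformly in $n$ and $\omega$. Let $Z_\omega=\int w_\omega\,d\nu_0$ and $\nu_\omega=w_\omega\nu_0/Z_\omega$. For small $\theta$, this design has density in $[\frac12,2]$. By construction,
$$\int G(\cdot,y)f_\omega(y)\,\nu_\omega(dy)=\frac{\tau_1}{Z_\omega}T(\phi+\theta b_\omega)=\frac{\tau_1}{Z_\omega}f_\omega.$$
So there is a constant $a\in(0,1]$, independent of $n$ and $\omega$, with $\|af_\omega\|_{H^s_{\nu_\omega}}\le1$.

The KL divergence of the model $(\nu_\omega,af_\omega)$ from $(\nu_0,a\tau_1\phi)$ is at most
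$$2n\Big(\chi^2(\nu_\omega\,\|\,\nu_0)+\tfrac12\|f_\omega-\tau_1\phi\|_\infty^2\Big)\le Cn\theta^2\le M/32.$$
For distinct vectors in Fano's set, (R2) gives
$$\|f_\omega-f_{\omega'}\|\ge\theta c_0M^{-1/D}\|b_\omega-b_{\omega'}\|\ge c\,n^{-1/D}.$$
The norms of $L^2(\nu_\omega)$ and $L^2(\nu_0)$ are uniformly equivalent, so Fano's method applies.

**The term $(L/n)^{s/D}$, for $s\le2$.** We need a function with small support in the domain of $T^{-1}$. We construct it by partial balayage, a classical device in potential theory [GS].

Take $M=\lceil8n/(\theta L)\rceil$, $A=A_1$ from (R2), and $t=M^{-1/D}$. Let $\rho$ minimize the convex functional $\langle\mathbf 1_A-\rho,T(\mathbf 1_A-\rho)\rangle$ over the weakly compact set $\{0\le\rho\le\theta\}$. Put $u=T(\mathbf 1_A-\rho)$. The first-order conditions give $\rho=\theta$ on $\{u>0\}$ and $\rho=0$ on $\{u<0\}$.

Write $u_-=\max(-u,0)$. Since $\mathcal E_{\nu_0}$ is a Dirichlet form,
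$$0\le\langle\mathbf 1_A-\rho,u_-\rangle=\mathcal E_{\nu_0}(u,u_-)\le-\mathcal E_{\nu_0}(u_-).$$
Hence $u\ge0$. The semigroup is a contraction on $L^1$, so
$$\int(\mathbf 1_A-\rho)\,d\nu_0=\lim_{r\downarrow0}\frac1r\int\big(u-e^{-rT^{-1}}u\big)\,d\nu_0\ge0.$$
It follows that
$$\theta\,\nu_0\{u\ne0\}\le\int\rho\,d\nu_0\le\nu_0(A)\le t^D,\qquad \|T^{-1}u\|\le2\nu_0(A)^{1/2}.$$
In particular, $\nu_0\{u\ne0\}\le L/(8n)$.

Next, split $G$ at the level $\gamma=(c_0/4)t^{1-D}$. By (3) and $(D-1)(p-1)=1$,
$$\|T\rho\|_\infty\le\gamma t^D+C\theta\gamma^{1-p}\le c_0t/4+C'\theta t\le c_0t/2$$
for small $\theta$. By (R2), $\langle u,\mathbf 1_A\rangle\ge\frac{c_0}2t\,\nu_0(A)$. Hence $\|u\|\ge\frac{c_0}4t\,\|T^{-1}u\|$. Spectral interpolation gives
$$\|u\|_{H^s_{\nu_0}}\le\|u\|^{1-s/2}\|T^{-1}u\|^{s/2}\le Ct^{-s/2}\|u\|.$$
After normalizing $u$ in $H^s_{\nu_0}$, we have $\|u\|^2\ge ct^s\ge c'(L/n)^{s/D}$. The missed support argument finishes the proof. ∎

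### Proof of Theorem 3

Sufficiency is Theorem 1 with $s=1$.

Conversely, let $\mathcal E_\nu(h)=1$ and $a=\nu\{h\ne0\}\in(0,\frac18]$. For large $n$, take $L=8an$. The missed support argument and the assumed bound give
$$\|h\|^2\le4C\big[n^{-1/(1+D)}+(8a)^{1/D}\big].$$
Letting $n\to\infty$ yields the Faber–Krahn inequality
$$\|h\|^2\le C'\,\nu\{h\ne0\}^{1/D}\,\mathcal E_\nu(h).$$
It also holds for $a>\frac18$, because $J$ is bounded.

The rest is the standard passage to Nash's inequality. For $h\ge0$ and $t>0$ we have $h^2\le(h-t)_+^2+2th$. Applying the Faber–Krahn inequality to $(h-t)_+$, together with Markov's inequality, gives
$$\|h\|^2\le C'\big(\|h\|_{L^1(\nu)}/t\big)^{1/D}\mathcal E_\nu(h)+2t\|h\|_{L^1(\nu)}.$$
The choice $t=\|h\|^2/(4\|h\|_{L^1(\nu)})$ gives the second inequality in (6), and hence (S). ∎

## 7. The designs of [TS] are regular

In [TS], $\nu_0=\mu|_{\mathcal X}/\mu(\mathcal X)$, where $\mathcal X$ is compact with nonempty interior, and $\mu(B(x,r))\asymp r^\alpha$ for small $r$. Their hypotheses have the following consequences; see [GHL, Theorem 1.2] and [TS, §2.2 and Appendix A].

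1. There is a continuous heat kernel satisfying a near-diagonal lower bound at all times.
2. $G(x,y)\le Cd(x,y)^{\beta-\alpha}$ on $\mathcal X\times\mathcal X$.
3. For small $r$ there is a cutoff function equal to $1$ on $B(x,r)$, vanishing off $B(x,2r)$, with energy at most $Cr^{\alpha-\beta}$.

Put $D=\alpha/\beta$, so that $p=\alpha/(\alpha-\beta)$.

**Condition (S).** By fact 2 and the volume bound, $\sup_{x\in\mathcal X}\nu_0\{G(x,\cdot)>t\}\le Ct^{-p}$. The weak-type Young inequality [Fo, Theorem 6.36] then shows that the kernel $G$ maps $L^{(2p)'}(\nu_0)$ boundedly into $L^{2p}(\nu_0)$. For bounded $h\ge0$, the first fact in Section 2 gives
$$\int|u|h\,d\nu_0\le\mathcal E(u)^{1/2}\Big(\iint G(x,y)h(x)h(y)\,d\nu_0\,d\nu_0\Big)^{1/2}\le C\mathcal E(u)^{1/2}\|h\|_{L^{(2p)'}(\nu_0)}.$$
Duality gives (S).

**Condition (R1).** Integrate the lower bound in fact 1 over $[t_0,2t_0]$, with $t_0$ so large that all pairs in $\mathcal X$ are in the near-diagonal range.

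**Condition (R2).** Let $r=\theta M^{-1/\alpha}$ with $\theta$ small. By volume counting, a fixed ball inside $\mathcal X$ contains $M$ balls $A_j=B(x_j,r)$ with $6r$-separated centres. They satisfy $c/M\le\nu_0(A_j)\le1/M$.

Let $\psi_j$ be their cutoffs from fact 3. For $b=\sum a_j\mathbf 1_{A_j}$, put $v=\sum a_j\psi_j$. Locality gives $\mathcal E(v)\le Cr^{\alpha-\beta}\sum a_j^2\le CM^{1/D}\|b\|^2$. Therefore
$$\|b\|^2=\langle b,Jv\rangle\le\langle b,Tb\rangle^{1/2}\mathcal E(v)^{1/2}\le CM^{1/(2D)}\langle b,Tb\rangle^{1/2}\|b\|,$$
which is (R2). ∎

## References

- [AH] D. Adams, L. Hedberg. *Function Spaces and Potential Theory*. Springer, 1996.
- [AL] P. Aronow, P. Lopatto. Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.
- [Da] E. B. Davies. *Heat Kernels and Spectral Theory*. Cambridge, 1989.
- [dM] V. de la Peña, S. Montgomery-Smith. Decoupling inequalities for the tail probabilities of multivariate U-statistics. *Ann. Probab.* 23 (1995).
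- [FGL] B. Ferrere, F. Gamboa, J.-M. Loubes. Minimax additive regression under unknown dependent designs. arXiv:2609.39212.
- [Fo] G. Folland. *Real Analysis*, 2nd ed. Wiley, 1999.
- [FOT] M. Fukushima, Y. Oshima, M. Takeda. *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. De Gruyter, 2011.
- [FS] S. Fischer, I. Steinwart. Sobolev norm learning rates for regularized least-squares algorithms. *JMLR* 21 (2020).
- [GBT] A. Green, S. Balakrishnan, R. Tibshirani. Minimax optimal regression over Sobolev spaces via Laplacian Eigenmaps on neighbourhood graphs. *Inf. Inference* 12 (2023).
- [GHL] A. Grigor'yan, J. Hu, K.-S. Lau. Generalized capacity, Harnack inequality and heat kernels of Dirichlet forms on metric measure spaces. *J. Math. Soc. Japan* 67 (2015).
- [GS] B. Gustafsson, M. Sakai. Properties of some balayage operators, with applications to quadrature domains and moving boundary problems. *Nonlinear Anal.* 22 (1994).
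- [LL] G. Lecué, M. Lerasle. Robust machine learning by median-of-means: theory and practice. *Ann. Statist.* 48 (2020).
- [LM] G. Lugosi, S. Mendelson. Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.* 22 (2020).
- [LN] Y. Li, M. Neykov. Minimaxity in robust nonparametric regression: from heavy-tailed to sub-Gaussian assumptions. arXiv:2611.17744.
- [Mi] S. Minsker. On some extensions of Bernstein's inequality for self-adjoint operators. *Statist. Probab. Lett.* 127 (2017).
- [MVS] T. Ma, K. Verchand, R. Samworth. High-probability minimax lower bounds. arXiv:2406.13447.
- [Pi] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994).
- [TS] P. Talwai, D. Simchi-Levi. Nonparametric regression in Dirichlet spaces: a random obstacle approach. arXiv:2412.14357.
- [Ts] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
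- [ZLL] H. Zhang, Y. Li, Q. Lin. On the optimality of misspecified spectral algorithms. *JMLR* 25 (2024).
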